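\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[centering,text={15cm,23cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shV}{\mathcal{V}}
\newcommand{\shX}{\mathcal{X}}
\newcommand{\shY}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\KN}{\mathrm{KN}}
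\newcommand{\gp}{\mathrm{gp}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Specan}{Specan}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Kato--Nakayama spaces and aspherical Milnor fibres]
{The topology of toric degenerations via Kato--Nakayama spaces and aspherical Milnor fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Kato--Nakayama space of the central fibre recovers the topology of a toric degeneration with smooth general fibre. With no assumption on the log singularities, the Kato--Nakayama family is a fibre bundle if and only if the degeneration is faithful and all its Milnor fibres are aspherical. In dimension at most three this is also necessary for the existence of any homeomorphism with the general fibre. Allowing singular general fibres, we prove the fibre bundle property for a class containing all log toroidal toric degenerations. Argüz had treated strongly semi-simple singularities. We give two degenerations of Calabi--Yau threefolds: one satisfies the criterion but has no toric local model, and the other violates it.
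\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}

In the Gross--Siebert approach to mirror symmetry \cite{GS1,GS2}, a Calabi--Yau manifold is studied through a \emph{toric degeneration} $\delta:\shX\to\DD$ over a disc. The central fibre $X_0$ is a union of toric varieties and carries a log structure. Its Kato--Nakayama space \cite{KN} maps to the circle, and the fibres $X_0^\KN(\theta)$ are explicit spaces assembled from products of polytopes and tori. One would like to use them as models of the general fibre $X_t$, for instance to construct torus fibrations or to describe real loci. This is justified if
\[
\delta^\KN:\shX^\KN\lra\DD^\KN=U(1)\times[0,R)
\]
is a topological fibre bundle, since then
\begin{equation}\label{Eqn: conclusion}
\shX\setminus X_0\cong X_0^\KN\times(0,R)\ \text{ over }\DD\setminus\{0\},
\qquad X_t\cong X_0^\KN(t/|t|).
\end{equation}
The difficulty is the log singular locus $Z\subset X_0$, along which the log structure is in general not coherent.

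Argüz \cite[Thm.~3.1]{Ar} proved \eqref{Eqn: conclusion} for \emph{strongly semi-simple singularities}. These have toric local models built from standard simplices, to which she applied the relative rounding theorem of Nakayama and Ogus \cite{NO}. In this article we replace the hypothesis on local models by a necessary and sufficient condition. For $x\in X_0$ and a small ball $U\subset\shX$ around $x$, let $L_x=U\setminus X_0$ be the \emph{local complement}, and let $F_x=U\cap X_t$, for very small $t\neq0$, be the \emph{Milnor fibre}. Recall that $\delta$ is \emph{faithful} if $Z$ contains no zero-dimensional toric stratum. This is part of the definition in \cite{GS1}, but not in \cite{Ar}.

\begin{theorem}[= Theorems \ref{Thm: main} and \ref{Thm: threefolds}]\label{Intro: main}
For a toric degeneration $\delta:\shX\to\DD$ with smooth general fibre, the following are equivalent.
\begin{itemize}
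\item[(a)] $\delta^\KN$ is a topological fibre bundle.
\item[(b)] Every local complement $L_x$ is homotopy equivalent to a torus.
\item[(c)] $\delta$ is faithful and every Milnor fibre $F_x$ is aspherical.
\end{itemize}
If $\dim X_0\le3$, they are also equivalent to the existence of some homeomorphism between $X_t$ and $X_0^\KN(\theta)$.
\end{theorem}

The theorem applies beyond toric local models, and some condition is indeed needed. In \S\ref{Sect: examples} we construct two projective faithful toric degenerations of smooth Calabi--Yau threefolds. The first satisfies (b), although $Z$ has a cuspidal component, which rules out a toric local model. For the second, $X_0^\KN(\theta)$ is not homeomorphic to $X_t$.

If the general fibre is singular we prove a sufficient condition.

\begin{theorem}[= Theorem \ref{Thm: singular}]\label{Intro: singular}
Suppose that along $X_0$ a toric degeneration is locally given by a monomial on an affine toric variety, or more generally by a model as in Construction~\ref{Constr: models}. Then $\delta^\KN$ is a topological fibre bundle after shrinking $\DD$.
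\end{theorem}

This includes the local models of \cite{Ar} with arbitrary lattice polytopes in place of standard simplices. It also includes non-toric models such as $uv=t^\kappa f(z)$ with $f\neq0$ arbitrary.

To prove Theorem~\ref{Intro: main} we map the real oriented blow-up of a resolution to $\shX^\KN$ and show that the fibres are contractible. Condition (b) only controls the preimage of the whole torus over a point $x\in X_0$. In \S\ref{Sect: acyclic} we pass from this torus to its individual points by a microlocal argument. In \S\ref{Sect: pi1} we show that the relevant fundamental groups are abelian. The theory of cell-like maps finishes the proof in \S\ref{Sect: main}, where we also deduce a statement on real loci.

We do not obtain a necessary and sufficient condition for singular general fibres. In dimension at least four we prove the last assertion of Theorem~\ref{Intro: main} only when (b) is known outside a finite set.

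\medskip
\textbf{Related work:}
The closest results are \cite[Thm.~5.1]{NO} and \cite[Thm.~3.1]{Ar}. Argüz states without proof that her theorem extends to elementary simplices, and refers to unpublished notes of Gross. For simple singularities see also the announcement of Ruddat and Zharkov \cite{RZ}. Our proof of Theorem~\ref{Intro: singular} adapts the momentum map method of \cite{NO}. Strong semi-simplicity is still assumed in the recent work of Bai and Haney \cite{BH}, which uses Argüz's theorem. Log toroidal families were introduced by Felten, Filip and Ruddat \cite{FFR}. Log singularities beyond this class are studied algebraically in \cite{CR,CGR,FZ}.

The use of rank one local systems in \S\ref{Sect: acyclic} is modelled on the Mellin transform of Gabber and Loeser \cite{GL}. Liu, Maxim and Wang \cite{LMW} used that transform to prove local constancy of direct images on complex tori. Our tori are real, and the corresponding statement for $\RR$-constructible sheaves is false, so a further argument is needed. The caution in higher dimensions is prompted by examples of Corrêa and Kollár \cite{CK}, outside the toric setting, of singularities that global homology does not detect.

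\medskip
\emph{Conventions.}
We work with complex analytic spaces, write $t$ for the function $\delta$, and put $\Arg(a)=a/|a|$. A \emph{ball} in $\shX$ is the intersection with a small ball in a local embedding. \emph{Smooth general fibre} means that $\delta$ is smooth over $\DD\setminus\{0\}$. In that case we may shrink $\DD$ freely, by Ehresmann's theorem. The letter $\kk$ denotes an algebraically closed field of any characteristic. A complex of sheaves is \emph{locally constant} if its cohomology sheaves are.

\section{Kato--Nakayama spaces of arbitrary toric degenerations}

\subsection{Toric degenerations and their local invariants}
We follow \cite[Def.~2.1 and 2.2]{Ar}, with the Gorenstein condition of \cite[Def.~4.1]{GS1} made explicit.

\begin{definition}
A \emph{toric degeneration} is a proper flat holomorphic map $\delta:\shX\to\DD$, with $\shX$ normal, such that:
\begin{enumerate}
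\item $X_0$ is reduced and Gorenstein of dimension $n$. It is a union of projective toric varieties $X_\tau$, indexed by the cells $\tau$ of an integral polyhedral decomposition of a closed connected manifold $B$. They meet along toric strata as the cells do.
\item The pair $(\shX,X_0)$ is toroidal at all points of $X_0$ outside a closed analytic subset of codimension at least two in $X_0$.
\end{enumerate}
The \emph{log singular locus} $Z\subset X_0$ is the set of points where the pair is not toroidal.
\end{definition}

Here toroidal means locally isomorphic to a toric variety with its full boundary. Write $X_\tau^\circ\subset X_\tau$ for the open orbit. For a maximal cell $\sigma$, the map $\delta$ is smooth along $X_\sigma^\circ$. At a general point of a stratum of codimension one, $\shX$ has the form $uv=t^\kappa$. Hence the residue gives an isomorphism of invertible sheaves
\begin{equation}\label{Eqn: adjunction}
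\omega_\shX(X_0)|_{X_\sigma}\cong\omega_{X_\sigma}(\partial X_\sigma),
\end{equation}
as it does so in codimension one.

Let $\M$ be the sheaf of holomorphic functions on $\shX$ that are invertible off $X_0$. A point of $\shX^\KN$ is a point $x\in\shX$ with a homomorphism $\M_x^\gp\to U(1)$ that sends each unit $h$ to $\Arg h(x)$. A local section $s$ of $\M^\gp$ thus defines a function $\Arg s$, its \emph{phase}. The topology is the coarsest one for which these functions and the projection $\pi:\shX^\KN\to\shX$ are continuous. Since $U(1)$ is compact, $\pi$ is proper. We abbreviate
\[
Y_\theta=X_0^\KN(\theta)=\pi^{-1}(X_0)\cap\{\Arg t=\theta\},\qquad Z^\KN=\pi^{-1}(Z).
\]

For $x\in X_\tau^\circ$, the group $C_x=\M_x^\gp/\shO_x^\times$ consists of the germs of Cartier divisors supported on $X_0$. Put
\[
k=k(x)=\operatorname{rk}C_x-1,\qquad r=r(x)=n-\dim\tau.
\]
As $X_0$ is reduced, $C_x$ has a basis represented by $s_0=t,s_1,\dots,s_k$. Their phases identify $T_x:=\pi^{-1}(x)$ with $U(1)^{k+1}$. A point of $T_x$ has a basis of neighbourhoods
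\begin{equation}\label{Eqn: sectors}
\pi^{-1}(U)\cap\{\Arg s_i\in I_i\text{ for }0\le i\le k\},
\end{equation}
with $U$ a ball and $I_i\subset U(1)$ short open arcs.

\begin{lemma}\label{Lem: coordinates}
Let $\sigma\supseteq\tau$ be maximal and let $a_i$ be the order of $s_i$ along $X_\sigma$. There is an isomorphism of germs respecting the toric strata,
\[
(X_\sigma,x)\cong(\Specan\CC[P_\sigma]\times\CC^{n-r},0),
\]
with $P_\sigma$ a sharp toric monoid of rank $r$, under which $s_i/t^{a_i}=z^{m_i}$ for $1\le i\le k$. The $m_i\in P_\sigma^\gp$ are linearly independent. In particular $k\le r$, and $\shX\setminus X_0$ is dense in $\shX^\KN$.
\end{lemma}

\begin{proof}
Start with toric coordinates. The restriction of $s_i/t^{a_i}$ to $X_\sigma$ has a torus invariant divisor, so it equals $h_iz^{m_i}$ with $h_i$ a unit at $x$.

Suppose $\sum b_im_i=0$. Then $s=\prod(s_i/t^{a_i})^{b_i}$ restricts to a unit on $(X_\sigma,x)$. Let $\sigma'$ be a maximal cell meeting $\sigma$ in a facet $\omega\supseteq\tau$. The local form $uv=t^\kappa$ shows that $s$ is a unit of $\shX$ at general points of $X_\omega$. So $s|_{X_{\sigma'}}$ is a unit times a monomial, and this monomial restricts to a unit on $(X_\omega,x)$. Hence $s$ is a unit on $(X_{\sigma'},x)$ too. Since $B$ is a manifold, we reach all components through $x$ in this way. Thus $s$ has trivial divisor and all $b_i$ vanish.

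The group $\shO_{X_\sigma,x}^\times$ is divisible, so $m_i\mapsto h_i$ extends to a homomorphism $h$ on $P_\sigma^\gp$. Now replace $z^m$ by $h(m)z^m$. For the density, note that the phases of $s_0,\dots,s_k$ take all values in $U(1)^{k+1}$ over points of $X_\sigma^\circ$ arbitrarily close to $x$.
\end{proof}

\begin{lemma}\label{Lem: subanalytic}
The function $k(x)$ is constructible on $X_0$. Over a closed subdisc, $\shX^\KN$ is a compact subanalytic set on which $\pi$ and the phases are subanalytic.
\end{lemma}

\begin{proof}
Each Weil divisor $D$ supported on $X_0$ is Cartier on a Zariski open set. Let $V\subset X_0$ be an irreducible subvariety. The divisors $D$ that are Cartier at some point of $V$ form a finitely generated group, so they are all Cartier on one dense Zariski open subset of $V$. Noetherian induction gives constructibility. It also gives finitely many divisors $D$ such that each $C_x$ is generated by those among them that are Cartier at $x$.

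Cover $X_0$ by finitely many balls near whose closures these sheaves $\shO(-D)$ are generated by finitely many sections $s$. For each $s$ choose a continuous subanalytic function $\lambda_s\ge0$ on $\shX$, positive exactly at the points of the ball where $s$ alone generates $\shO(-D)$. Then $\pi$ and the functions $\lambda_s\Arg s$ embed $\shX^\KN$ into $\shX\times\CC^N$. The image is the closure of a subanalytic graph over $\shX\setminus X_0$.
\end{proof}

We use triangulations of subanalytic sets without further comment. In particular, $\pi^{-1}(U)$ deformation retracts onto $T_x$ for a small ball $U$ around $x$.

\subsection{The log singular locus}
The next lemma is an elementary relative of the characterization of toric singularities in \cite{MS}.

\begin{lemma}\label{Lem: toroidal}
We have $Z=\{x\in X_0\mid k(x)<r(x)\}$. In particular $Z$ is a closed analytic subset. If $\delta$ is faithful, then $Z$ contains no toric stratum.
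\end{lemma}

\begin{proof}
At a toroidal point $k=r$. Conversely, let $k=r$. Extend the coordinates of $\CC^{n-r}$ in Lemma~\ref{Lem: coordinates} to functions $u_j$ on $(\shX,x)$. The wedge product of all $d\log s_i$ and $du_j$ is a section of $\omega_\shX(X_0)$. Its residue generates $\omega_{X_\sigma}(\partial X_\sigma)$, so it is a generator at $x$ by \eqref{Eqn: adjunction}. Hence these one-forms are a basis of the logarithmic one-forms where $\shX$ and $X_0$ are smooth. The dual vector fields $\xi_i,\eta_j$ commute, and they extend to $(\shX,x)$ by normality. Their flows preserve the components of $X_0$, hence also $X_\tau$. The flows of the $\xi_i$ preserve the $u_j$, so they fix $x$.

On $X_\sigma$ we have $\xi_i(z^m)=c_i(m)z^m$ with $c_i$ a rational linear form. So for suitable $N>0$ the automorphism $\exp(2\pi\sqrt{-1}N\xi_i)$ is the identity on $X_\sigma$. It also preserves $t$, the $s_j/t^{a_j}$ and the $u_j$, which are local coordinates along $X_\sigma^\circ$. Hence it is the identity, and the $\xi_i$ generate an action of a compact torus of dimension $r+1$ on $(\shX,x)$.

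The flows of the $\eta_j$ split the germ equivariantly as $\shX'\times\CC^{n-r}$. Linearize the action on $\shX'$ in an embedding. Then $\shX'$ is normal of dimension $r+1$ and contains an open piece of an orbit of the complexified torus. So it is the germ of the orbit closure, an affine toric variety. The $\xi_i$ are independent at smooth points off $X_0$, so $X_0$ is the full toric boundary.

Finally, $Z$ is closed by definition and constructible by Lemma~\ref{Lem: subanalytic}.
\end{proof}

\subsection{Comparison with a resolution}
From here to the end of \S\ref{Sect: main} the general fibre is smooth. Choose a projective resolution $\beta:\tilde\shX\to\shX$ that is an isomorphism over the smooth locus of $\delta$, and whose central fibre $\tilde X_0$ has simple normal crossings support. It induces a proper subanalytic surjection
\[
\rho:\tilde\shX^\KN\lra\shX^\KN.
\]
The real oriented blow-up $\tilde\shX^\KN$ is a manifold with corners, with interior $\shX\setminus X_0$. It is a fibre bundle over $\DD^\KN$ \cite[Thm.~5.1]{NO}. So $\tilde Y_\theta:=\rho^{-1}(Y_\theta)$ is homeomorphic to $X_t$. This model of the nearby fibre goes back to A'Campo \cite{AC}.

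Removing the boundary of a manifold does not change its homotopy type. Therefore
\[
E_x:=\rho^{-1}(T_x)\simeq L_x.
\]
Off $Z^\KN$ the space $\shX^\KN$ is itself a manifold with boundary $X_0^\KN$ \cite[Prop.~1.4]{Ar}. For $p\notin Z^\KN$ the polyhedron $\rho^{-1}(p)$ thus has a basis of contractible neighbourhoods, so it is contractible. A proper map with contractible polyhedral fibres is cell-like, and a cell-like map between Euclidean neighbourhood retracts is a homotopy equivalence over every open set \cite{La}. This applies to $\rho$ over $X_0^\KN\setminus Z^\KN$ and over $Y_\theta\setminus Z^\KN$.

\begin{lemma}\label{Lem: H1}
\begin{enumerate}
\item The map $\rho^*:H^1(T_x,\ZZ)\to H^1(E_x,\ZZ)$ is an isomorphism for every $x\in X_0$.
\item If $x$ is a zero-dimensional toric stratum, then $H^{n+1}(E_x,\CC)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The pairs $(X_\sigma,\partial X_\sigma)$ are log canonical. By \eqref{Eqn: adjunction} and Kawakita's inversion of adjunction, in the analytic form \cite[Thm.~1.1]{Fj}, so is $(\shX,X_0)$. All exceptional divisors of $\beta$ lie over the Cartier divisor $X_0$. Hence $\shX$ has canonical Gorenstein singularities, which are rational.

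For a ball $U$ around $x$ and $\tilde U=\beta^{-1}(U)$ we thus have $H^1(\tilde U,\shO)=0$. Units on $\tilde U$ descend to the contractible set $U$. So the exponential sequence shows that $H^1(\tilde U,\ZZ)=0$ and that $c_1$ is injective on $\operatorname{Pic}\tilde U$. By the Gysin sequence, $H^1(L_x,\ZZ)$ is the group of divisors on $\tilde U$ supported on $\tilde X_0$ with $c_1=0$. These are the divisors of sections of $\M^\gp$. Hence $H^1(L_x,\ZZ)=C_x=H^1(T_x,\ZZ)$.

(2) A local generator $\Omega$ of $\omega_\shX(X_0)$ is a closed $(n+1)$-form on $L_x$. Its residue on $X_\sigma$ is $h\,d\log z_1\wedge\dots\wedge d\log z_n$ with $h(x)\neq0$. The integral of $\Omega$ over the tube around a small compact torus orbit in $X_\sigma^\circ$ is $\pm(2\pi\sqrt{-1})^{n+1}h(x)\neq0$.
\end{proof}

\section{Constructible sheaves on the fibres of Kato--Nakayama spaces}
\label{Sect: acyclic}

We twice use the following fact. A nonzero bounded locally constant complex of finite rank on a compact torus has nonzero cohomology after twisting by some rank one local system over $\kk$. Indeed, the monodromy operators of its lowest cohomology sheaf have a common eigenvector.

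\begin{lemma}\label{Lem: microlocal}
Let $\shG$ be an $\RR$-constructible complex of $\kk$-vector spaces on $T=U(1)^d$. Suppose that $R\ell_*(\shG\otimes\shL)$ is locally constant for every nontrivial character $\ell:T\to U(1)$ and every rank one local system $\shL$. Then $\shG$ is locally constant.
\end{lemma}

\begin{proof}
The microsupport $\Lambda\subset T\times\mathfrak t^*$ of $\shG$ is a closed conic subanalytic Lagrangian set \cite[Thm.~8.4.2]{KS}. Suppose that $\shG$ is not locally constant. Then the projection $\Gamma\subset\mathfrak t^*$ of $\Lambda$ is a closed subanalytic cone of dimension $e\ge1$. Choose a connected open subset $\Gamma'\subset\Gamma$ which is a manifold of dimension $e$, and over which the fibres $\Lambda_\xi\subset T$ have dimension at most $d-e$.

By involutivity \cite[Prop.~6.5.2, Thm.~6.5.4]{KS}, over $\Gamma'$ the set $\Lambda$ is invariant under the Hamiltonian flows of functions of $\xi$ vanishing on $\Gamma'$. So $\Lambda_\xi$ is invariant under the subgroup $\exp((T_\xi\Gamma')^\perp)$ of dimension $d-e$, and under its closure. By the dimension bound this subgroup is closed. Thus $T_\xi\Gamma'$ is a rational subspace $W$, and by continuity $W$ does not depend on $\xi$. As $\Gamma$ is a cone, $\Gamma'$ is open in $W$. Let $H=\exp(W^\perp)$, a subtorus. After shrinking $\Gamma'$, the part of $\Lambda/H$ over $\Gamma'$ is a finite disjoint union of graphs of analytic maps $\Gamma'\to T/H$. After rescaling, $\Gamma'$ contains a nontrivial character $\ell$. It is trivial on $H$.

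Pick $y\in\Lambda_\ell$ and put $c=\arg\ell(y)$. Consider
\[
\shV=\big(R\Gamma_{\{\arg\ell\ge c\}}\shG\big)\big|_{\{\arg\ell=c\}},
\]
defined using a branch of the argument near $c$. Its support lies in $\Lambda_\ell$, a finite union of cosets of $H$. Near each point $(y',\ell)$ with $y'\in yH$ we have $\Lambda\subset T\times W$. By \cite[Prop.~6.6.2]{KS}, $\shG$ is microlocally isomorphic there to the pull-back of a complex $\shG'$ on $T/H$. So $\shV$ is locally constant along $yH$. At the corresponding point the microsupport $\Lambda/H$ of $\shG'$ is smooth and transverse to the graph of $d\arg\ell$. The stalk $\shV_y$ is therefore, up to shift, the microlocal type of $\shG'$ at a smooth point of its microsupport. It is nonzero by \cite[\S7.5]{KS}.

Choose $\shL$ with $H^*(yH,\shV\otimes\shL)\neq0$. This is possible since rank one local systems extend from $yH$ to $T$. By proper base change, this group is a direct summand of the cohomology of the stalk at $c$ of $R\Gamma_{\{\arg\ge c\}}R\ell_*(\shG\otimes\shL)$. That stalk vanishes by hypothesis, a contradiction.
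\end{proof}

\begin{proposition}\label{Prop: acyclic}
Let $x\in X_0$. Suppose that $H^*(T_x,\shL)\to H^*(E_x,\rho^*\shL)$ is an isomorphism for every $\kk$ and every rank one local system $\shL$ over $\kk$. Then all fibres of $\rho:E_x\to T_x$ are acyclic over $\ZZ$.
\end{proposition}

\begin{proof}
We check the hypothesis of Lemma~\ref{Lem: microlocal} for $R\rho_*\kk$ on $T_x=U(1)^{k+1}$. A nontrivial character $\ell$ is the phase of a Laurent monomial $s$ in $s_0,\dots,s_k$. Decompose the projective variety $\beta^{-1}(x)$ as $D^\circ\sqcup D'$, where $D^\circ$ is the Zariski open set on which $\beta^*s$ is a unit. Let $\tilde\pi:E_x\to\beta^{-1}(x)$ be the projection. It is a torus bundle over each normal crossings stratum. The function $s:D^\circ\to\CC^*$ is algebraic, being a ratio of sections of a line bundle on $\beta^{-1}(x)$. Hence
\[
\shN=Rs_!\big((R\tilde\pi_*\rho^*\shL)|_{D^\circ}\big)
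\]
is an algebraically constructible complex on $\CC^*$. The decomposition gives a distinguished triangle on $U(1)$,
\begin{equation}\label{Eqn: triangle}
R\Arg_!\shN\lra R(\ell\rho)_*\rho^*\shL\lra\mathcal Q\stackrel{+1}{\lra},
\end{equation}
where $\mathcal Q$ is the direct image from $\tilde\pi^{-1}(D')$.

The complex $\mathcal Q$ is locally constant. Indeed, on the torus over a point $y\in D'$, the phase of $s$ is a constant times a nontrivial character, hence a fibre bundle. So the direct image of $\rho^*\shL$ on $D'\times U(1)$ is locally constant on each circle $\{y\}\times U(1)$. Over an arc it is then pulled back from the compact space $D'$ \cite[Prop.~2.7.8]{KS}, which proves the claim.

Let $\shL_\lambda$ be the rank one local system with monodromy $\lambda\in\kk^\times$, on $U(1)$ or on $\CC^*$. Twist \eqref{Eqn: triangle} by $\shL_\lambda$. For all but finitely many $\lambda$ the third term has no cohomology. The same holds for the second term, by hypothesis, because a nontrivial rank one local system on $T_x$ has no cohomology. Thus
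\begin{equation}\label{Eqn: generic vanishing}
H_c^*(\CC^*,\shN\otimes\shL_\lambda)=0\quad\text{for all but finitely many }\lambda.
\end{equation}

Let $\mathcal P$ be a perverse cohomology sheaf of $\shN$. For all but finitely many $\lambda$, the monodromies of $\mathcal P\otimes\shL_\lambda$ at $0$ and $\infty$ do not have eigenvalue $1$. Its cohomology then agrees with its compactly supported cohomology. By Artin vanishing it is concentrated in degree zero. Its dimension is $\chi(\CC^*,\mathcal P)$, the total dimension of the vanishing cycles of $\mathcal P$. So the perverse spectral sequence degenerates, and \eqref{Eqn: generic vanishing} shows that no $\mathcal P$ has vanishing cycles. Hence $\shN$ is locally constant, and so is the middle term of \eqref{Eqn: triangle}.

By Lemma~\ref{Lem: microlocal}, the cone of $\kk\to R\rho_*\kk$ is locally constant on $T_x$. All its rank one twists have no cohomology, so it is zero. The fibres are compact polyhedra and $\kk$ is arbitrary, so they are acyclic over $\ZZ$.
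\end{proof}

\section{Local fundamental groups}
\label{Sect: pi1}

Choose finite complex analytic stratifications of $\tilde X_0$ and $X_0$ such that $\beta$ maps strata submersively onto strata. We require that they refine the normal crossings strata and the toric strata respectively, and that $k$ is constant on the strata of $X_0$.

\begin{lemma}\label{Lem: Stein}
Let $x$ lie in a stratum of complex dimension $a$. Let $K$ be either $\rho^{-1}(p)$ with $p\in T_x\cap Y_\theta$, or $E_x\cap\tilde Y_\theta$. Then $K$ has no cohomology in degrees above $n-a$, with any local coefficients.
\end{lemma}

\begin{proof}
Let $h:(\shX,x)\to(\CC^a,0)$ restrict to coordinates on the stratum. Along $\beta^{-1}(x)$, the map $h\beta$ is submersive on each normal crossings stratum. So there are local coordinates $y_i$ on $\tilde\shX$ with $t=y_1^{d_1}\cdots y_j^{d_j}$, all $d_i>0$, and with the components of $h\beta$ among the remaining coordinates. Patch the vector fields $\sum_{i\le j}\partial/\partial|y_i|$ by a partition of unity. The resulting vector field near $E_x\subset\tilde\shX^\KN$ points inwards, preserves $h$ and $\Arg t$, and strictly increases $|t|$.

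Choose a neighbourhood $O$ as in \eqref{Eqn: sectors}, so small that there is a retraction $\rho^{-1}(O)\to K$. In the second case omit the conditions on $s_1,\dots,s_k$. For small $t\neq0$ with $\Arg t=\theta$, the flow moves $K$ within $\rho^{-1}(O)$ into $O\cap X_t\cap\{h=0\}$. Hence this space dominates $K$ up to homotopy. It is a Stein manifold of dimension $n-a$, as the $s_i$ are holomorphic on $U\cap X_t$. So it has the homotopy type of a CW complex of dimension at most $n-a$.
\end{proof}

In the rest of this section $\delta$ is faithful, and $W$ denotes either $X_0^\KN$ or $Y_\theta$.

\begin{lemma}\label{Lem: surjective}
Let $O\subset W$ be open and let $N$ be a connected component of $\rho^{-1}(O)$. Then $N\setminus\rho^{-1}(Z^\KN)$ is connected, and its fundamental group surjects onto $\pi_1(N)$.
\end{lemma}

\begin{proof}
Let $W=Y_\theta$ and $A=N\cap\rho^{-1}(Z^\KN)$. Consider a stratum $S\subset Z$ of dimension $a$. Lemma~\ref{Lem: toroidal} gives $k\le r-1$ and $a\le n-r-1$. The set $\pi^{-1}(S)\cap W$ has real dimension $2a+k$. By Lemma~\ref{Lem: Stein} and the Leray spectral sequence, the part of $A$ over $S$ has no compactly supported cohomology in degrees above
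\[
(2a+k)+(n-a)\le2n-2.
\]
This holds with any local coefficients, and hence also for $A$. Poincaré duality on the oriented manifold $N$ gives $H_j(N,N\setminus A;\ZZ[\pi_1N])=0$ for $j=0,1$. So the preimage of $N\setminus A$ in the universal cover of $N$ is nonempty and connected, which is the assertion. For $W=X_0^\KN$, both $\dim N$ and $\dim(\pi^{-1}(S)\cap W)$ increase by one.
\end{proof}

\begin{lemma}\label{Lem: abelian}
Let $J=T_x$ if $W=X_0^\KN$, and let $J=\{p\}$ with $p\in T_x\cap W$ if $W=Y_\theta$. Every neighbourhood $O'$ of $J$ in $W$ contains a neighbourhood $O$ of $J$ such that
\[
\pi_1(O\setminus Z^\KN)\lra\pi_1(O'\setminus Z^\KN)
\]
has abelian image, for every base point.
\end{lemma}

\begin{proof}
Let $x\in X_\tau^\circ$ and let $\sigma\supseteq\tau$ be maximal. Over $X_\sigma\setminus Z$, the space $X_0^\KN$ is the product of the Kato--Nakayama space of the toric variety $X_\sigma$ with the circle of phases of $t$ \cite[Lem.~4.5]{Ar}. Use the coordinates of Lemma~\ref{Lem: coordinates} and a momentum map. Then $J$ has arbitrarily small neighbourhoods in $W\cap\pi^{-1}(X_\sigma)$ whose part off $Z^\KN$ is
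\[
N_\sigma=(A\times A'\times A'')\setminus(\text{points over }Z).
\]
Here $A$ is a convex neighbourhood of $0$ in the cone spanned by $P_\sigma$, and $A'\subset\CC^{n-r}$ is a ball. For $J=T_x$, the factor $A''$ is the torus $\Hom(P_\sigma^\gp\oplus\ZZ,U(1))$. For $J=\{p\}$, it is the preimage of a product of arcs under the surjective homomorphism
\[
(m_1,\dots,m_k):\Hom(P_\sigma^\gp,U(1))\lra U(1)^k.
\]

For $x'\in X_\tau^\circ\setminus Z$ close to $x$, let $H\subset T_{x'}$ be the set where $s_0,\dots,s_k$ have the same phases as at some point of $J$. It is a finite disjoint union of tori. It has two properties.
\begin{itemize}
\item[(i)] The inclusion $H\subset N_\sigma$ is a homotopy equivalence. Indeed, $H$ is a deformation retract of the manifold $A\times A'\times A''$, and the points over $Z$ form a closed subset of its boundary.
\item[(ii)] For $\tau\subseteq\omega\subseteq\sigma$, each point of $N_\sigma\cap\pi^{-1}(X_\omega)$ can be joined to $H$ within this set. Indeed, this set has the same description with $A$ replaced by a face. Since $X_\omega\not\subset Z$, the removed set has codimension at least two in the interior.
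\end{itemize}

Now choose $N_\sigma\subset O'$ for all maximal $\sigma\supseteq\tau$. Next, for each cell $\omega\supseteq\tau$, use a smaller neighbourhood to get a set $N_\omega'$ as in (ii) that lies in $N_\sigma$ for all maximal $\sigma\supseteq\omega$. Then choose $O$ so small that it lies over the orbits $X_\omega^\circ$ with $\omega\supseteq\tau$, and that $(O\setminus Z^\KN)\cap\pi^{-1}(X_\omega)\subset N'_\omega$. Finally choose $x'$ with $H\subset O$.

A piecewise linear loop in $O\setminus Z^\KN$ is a concatenation of paths, each lying over one $X_\sigma$. By (ii), join each break point to $H$ in $N'_\omega$, where $X_\omega^\circ$ is the orbit below it. For the base point fix this path once and for all. The loop is now conjugate, by that fixed path, to a concatenation of paths in the $N_\sigma$ with end points in $H$. By (i) each of these can be deformed into $H$ with its end points fixed. So the image in question is contained in the image of the fundamental group of a torus.
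\end{proof}

\begin{proposition}\label{Prop: abelian}
If $\delta$ is faithful, then $\pi_1(L_x)$ is abelian for all $x\in X_0$. So is the fundamental group of every connected fibre of $\rho$.
\end{proposition}

\begin{proof}
Take $J$ as in Lemma~\ref{Lem: abelian}, with $\rho^{-1}(J)$ connected. For $J=T_x$ connectedness follows from the normality of $\shX$. Choose $O'$ with a retraction $\rho^{-1}(O')\to\rho^{-1}(J)$, and then $O$ as in the lemma. Let $N$ be the component of $\rho^{-1}(O)$ containing $\rho^{-1}(J)$. By Lemma~\ref{Lem: surjective} the composition
\[
\pi_1\big(N\setminus\rho^{-1}(Z^\KN)\big)\lra\pi_1(N)\lra\pi_1\big(\rho^{-1}(J)\big)
\]
is surjective. It factors through $\rho^{-1}(O'\setminus Z^\KN)$. Off $Z^\KN$ the map $\rho$ is a homotopy equivalence over every open set, so the image is abelian.
\end{proof}

\section{The topology of toric degenerations with smooth general fibre}
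\label{Sect: main}

\subsection{The fibre bundle criterion}

\begin{theorem}\label{Thm: main}
For a toric degeneration with smooth general fibre, the following are equivalent.
\begin{itemize}
\item[(a)] $\delta^\KN:\shX^\KN\to\DD^\KN$ is a topological fibre bundle.
\item[(b)] Every $L_x$ is homotopy equivalent to a torus.
\item[(c)] $\delta$ is faithful and every $F_x$ is aspherical.
\item[(d)] All fibres of $\rho$ are acyclic over $\ZZ$.
\end{itemize}
In this case \eqref{Eqn: conclusion} holds.
\end{theorem}

For the proof we recall three results of geometric topology.
\begin{itemize}
\item[(T1)] A polyhedral homology manifold of dimension at least four whose vertex links are simply connected is a topological manifold. See \cite{Ca,Ed}. In dimension four this follows from the Poincaré conjecture.
\item[(T2)] A cell-like map between closed topological manifolds of the same dimension at least four is a uniform limit of homeomorphisms \cite{Si1,Qu}.
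\item[(T3)] Consider a surjection of compact metric spaces, with finite-dimensional base and with closed manifolds as fibres. Suppose that for each fibre and each $\varepsilon>0$ there are homeomorphisms onto all sufficiently close fibres that move points by less than $\varepsilon$. Then the map is a fibre bundle. This is the theorem of Dyer and Hamstrom \cite{DH}, combined with the local contractibility of homeomorphism groups \cite{EK}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{Thm: main}]
(a)$\Rightarrow$(b). The bundle is a product in the radial direction, which gives \eqref{Eqn: conclusion} and a collar of $X_0^\KN$. Hence $L_x\simeq\pi^{-1}(U)\simeq T_x$.

(b)$\Rightarrow$(d). By Lemma~\ref{Lem: H1}(1), $E_x\to T_x$ is a map of homotopy tori inducing an isomorphism on $H^1$. So it is a homotopy equivalence, and Proposition~\ref{Prop: acyclic} applies.

(d) implies faithfulness. At a zero-dimensional toric stratum $x$ we have $H^{n+1}(T_x,\CC)=H^{n+1}(E_x,\CC)\neq0$ by Lemma~\ref{Lem: H1}(2). So $k(x)=n$, and $x\notin Z$ by Lemma~\ref{Lem: toroidal}.

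(d)$\Rightarrow$(a). If $n\le1$ then $Z=\emptyset$ and \cite[Thm.~5.1]{NO} applies. Let $n\ge2$. The fibres of $\rho$ are acyclic and, by Proposition~\ref{Prop: abelian}, have abelian fundamental groups. So they are contractible and $\rho$ is cell-like. For $p\in Y_\theta$ we get
\[
H_j(Y_\theta,Y_\theta\setminus p)=H_j\big(\tilde Y_\theta,\tilde Y_\theta\setminus\rho^{-1}(p)\big)=H^{2n-j}(\rho^{-1}(p)).
\]
Thus $Y_\theta$ is a homology manifold, and the link of $p$ has the homology of $S^{2n-1}$. Take cone neighbourhoods $O\subset O'$ of $p$ as in Lemma~\ref{Lem: abelian}, with $p\in Z^\KN$. By Lemma~\ref{Lem: surjective} and cell-likeness, $\pi_1(O\setminus Z^\KN)$ surjects onto $\pi_1(O\setminus p)=\pi_1(O'\setminus p)$. So the link has abelian fundamental group, and it is therefore simply connected. Off $Z^\KN$ the space $Y_\theta$ is a manifold by \cite{NO}. By (T1) it is a manifold everywhere.

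We now verify the hypothesis of (T3) over a closed subdisc. For $b\in\DD^\KN$ let $\rho_b:\tilde M_b\to M_b$ be the map of fibres over $b$. By (T2) there are homeomorphisms $h_b:\tilde M_b\to M_b$ within distance $\varepsilon$ of $\rho_b$. Fix $b$. A local trivialization of $\tilde\shX^\KN$ gives homeomorphisms $\phi_{b'}:\tilde M_b\to\tilde M_{b'}$ that tend to the identity as $b'\to b$. Then $h_{b'}\phi_{b'}h_b^{-1}$ moves points by less than $3\varepsilon$ for $b'$ near $b$. This proves (a).

(b)$\Leftrightarrow$(c). Up to homotopy, $L_x$ is the total space of the Milnor fibration over the circle. The fibre $F_x$ is connected since $X_0$ is reduced. So $L_x$ is aspherical if and only if $F_x$ is. We have seen that (b) implies faithfulness, so it implies (c). Conversely, under (c) the space $L_x$ is aspherical and has the homotopy type of a finite complex. So $\pi_1(L_x)$ is finitely generated and torsion free. It is abelian by Proposition~\ref{Prop: abelian}, which gives (b).
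\end{proof}

\subsection{Abstract homeomorphisms}

\begin{theorem}\label{Thm: threefolds}
Assume that $n\le3$, or that $L_x$ is a homotopy torus for all but finitely many $x$. If $Y_\theta$ is homeomorphic to $X_t$ for some $\theta$ and some $t\neq0$, then the conditions of Theorem~\ref{Thm: main} hold.
\end{theorem}

\begin{proof}
The map $\rho:\tilde Y_\theta\to Y_\theta$ of closed connected orientable manifolds has degree $\pm1$, being cell-like off $Z^\KN$. The trace map therefore gives a splitting
\[
R\rho_*\kk=\kk\oplus\Phi.
\]
Here $\Phi$ is supported on $Z^\KN$ and has Verdier dual $\Phi[2n]$. The two manifolds are homeomorphic, so $H^*(Y_\theta,\Phi)=0$.

Suppose first that $L_x$ is a homotopy torus outside a finite set. By Lemma~\ref{Lem: H1} and Proposition~\ref{Prop: acyclic}, $\Phi$ is supported over this set. Let $x$ be one of its points and let $\shL$ be a rank one local system on $T_x$. The groups $H^j(T_x\cap Y_\theta,\Phi\otimes\shL)$ vanish for $j>n$ by Lemma~\ref{Lem: Stein}, and hence for $j<n$ by duality. Their Euler characteristic does not depend on $\shL$, and it is zero for trivial $\shL$. So they all vanish.

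Let $\shG$ be the cone of $\kk\to R\rho_*\kk$ on $T_x$. The direct image of $\shG\otimes\shL$ under $\Arg t$ is locally constant. This follows from \eqref{Eqn: triangle} with $s=t$, for which $D^\circ=\emptyset$. We have just shown that its stalk at $\theta$ is zero. So $H^*(T_x,\shG\otimes\shL)=0$, and Proposition~\ref{Prop: acyclic} gives (d).

If $n\le2$ then $Z$ is finite and we are done. Let $n=3$. We first show that $\delta$ is faithful. Let $x$ be a zero-dimensional toric stratum, $U$ a ball around $x$, and $O=\pi^{-1}(U)\cap Y_\theta$. Let $\gamma\subset\rho^{-1}(O)$ be the lift of a small compact torus orbit in $X_\sigma^\circ$. Take $\Omega$ as in Lemma~\ref{Lem: H1}(2). For small $t$, the relative form $\Omega/d\log t$ has nonzero integral over the transport of $\gamma$ to $U\cap X_t$. Hence $\gamma$ is nonzero in $H_n(\rho^{-1}(O),\CC)$. It avoids the preimage of $Z^\KN$, so the summand $H^n(O,\Phi)$ vanishes on it. Thus $H^n(O,\CC)\neq0$. But $O\simeq U(1)^{k(x)}$, so $k(x)=n$ and $x\notin Z$.

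It follows that all but finitely many points $x\in Z$ are general points of curves of $Z$ in two-dimensional orbits. There $X_0$ has an ordinary double locus \cite[Prop.~2.3]{Ar}. The Morse lemma with parameters puts $\shX$ in the form
\[
uv=t^\kappa f(z_1,z_2,t),\qquad f(z_1,z_2,0)=z_1^m,\quad m\ge1.
\]
We have $k=0$ along $Z$ here. Consider the map $(|u|-|v|,z_1,z_2)$ from $Y_\theta$ to $\RR\times\CC^2$. Its fibres over $\{0\}\times\{z_1=0\}$ are points, and elsewhere it is a circle bundle. The gluing relation $\Arg u\cdot\Arg v=\theta^\kappa\Arg z_1^m$ shows that this bundle has degree $\pm m$ on a linking sphere; compare \cite[Ex.~1.9]{Ar}. So $Y_\theta$ is locally the product of $\CC$ with the cone over the lens space $L(m,1)$. As $Y_\theta$ is a manifold, $m=1$. Then $f$ is a coordinate and $L_x\simeq U(1)$. We are back in the first case.
\end{proof}

\subsection{Real loci}
A real structure is an antiholomorphic involution of $\shX$ over complex conjugation. It induces involutions of $Y_{\pm1}$, whose fixed loci are written $X_{0,\RR}^\KN(\pm1)$ \cite[\S\S6--7]{Ar}. In the next statement the real structure need not be standard.

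\begin{corollary}
Under the conditions of Theorem~\ref{Thm: main}, for any real structure and any real $t\neq0$,
\[
H^*(X_t(\RR),\ZZ/2)\cong H^*\big(X_{0,\RR}^\KN(t/|t|),\ZZ/2\big).
\]
\end{corollary}

\begin{proof}
Choose $\beta$ equivariant. Construct the vector field of Lemma~\ref{Lem: Stein} along all of $\tilde X_0^\KN$, without $h$, and average it. Its flow identifies $\tilde Y_{t/|t|}$ equivariantly with $X_t$. The fibres of $\rho$ are contractible. By Smith theory, the map between the fixed loci has $\ZZ/2$-acyclic fibres. Now apply the Vietoris--Begle theorem.
\end{proof}

\section{Toric degenerations with singular general fibre}

\begin{construction}\label{Constr: models}
Let $Q$ be a sharp toric monoid with real cone $Q_\RR$, and let $0\neq e\in Q$. Let each of $\psi_1,\dots,\psi_q$ be a maximum of finitely many integral linear forms on $Q^\gp$ that vanish on $e$. Put
\[
P=\{(m,a)\in Q\times\ZZ^q\mid a_i\ge\psi_i(m)\},\qquad
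\hat m=(m,\psi_1(m),\dots,\psi_q(m)),
\]
and let $e_1,\dots,e_q\in P$ be the standard basis of $\ZZ^q$. For nonzero holomorphic functions $g_1,\dots,g_q$ on a ball $S\subset\CC^d$, consider
\[
\shY=\{z^{e_1}=g_1,\dots,z^{e_q}=g_q\}\subset\Specan\CC[P]\times S,\qquad t=z^{\hat e}.
\]
If $\shY$ is normal, we call $t:\shY\to\CC$ a \emph{model}.
\end{construction}

For $q=0$ we get any monomial on an affine toric variety. For $Q=\{(m,a_0)\mid a_0\ge\psi_0(m)\}$ and coordinates $g_i$ we get \cite[Constr.~2.9]{Ar}, now with arbitrary Newton polytopes. In general the divisors $g_i=0$ may be singular or non-reduced, and may meet in any way.

\begin{theorem}\label{Thm: singular}
If a toric degeneration is locally isomorphic to a model at every point of $X_0$, then $\delta^\KN$ is a topological fibre bundle after shrinking $\DD$, and \eqref{Eqn: conclusion} holds. If this is so at every point of $\shX$, no shrinking is needed.
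\end{theorem}

\begin{proof}
A proper topological submersion with polyhedral fibres is a fibre bundle \cite[Cor.~6.14]{Si2}. By Lemma~\ref{Lem: subanalytic} it thus suffices to show that $\shY^\KN\to\CC^\KN$ is a topological submersion for every model.

\emph{Step 1: a momentum map.} Choose a finite set $A\subset Q\setminus\{0\}$ such that $P$ is generated by the $e_i$ and the $\hat m$ with $m\in A$. Let $V=\Hom(P,(\RR_{\ge0},\cdot))$. We claim that
\[
(b,\mu):V\lra\RR_{\ge0}^q\times Q_\RR,\qquad b_i=y(e_i),\quad\mu=\sum_{m\in A}y(\hat m)\,m,
\]
is a homeomorphism. It is continuous, and it is proper as $Q$ is sharp. To see that it is bijective, fix $b$. Let $\Sigma_b$ be the fan subdividing $Q_\RR$ into the domains of linearity of $\sum_{b_i=0}\psi_i$. Put $y'(m)=y(\hat m)\prod_{b_i>0}b_i^{-\psi_i(m)}$. The relations of $P$ say that $y'(m)y'(m')$ equals $y'(m+m')$ if $m,m'$ lie in a common cone of $\Sigma_b$, and is zero otherwise. So $y$ amounts to a cone $F\in\Sigma_b$ and a linear form $\nu$ on its span, with $y'=\exp\nu$ on $F$ and $y'=0$ off $F$. For fixed $F$,
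\[
\mu=\sum_{m\in A\cap F}c_m\exp(\nu(m))\,m,\qquad c_m>0,
\]
and $A\cap F$ generates $F$. This is the gradient of a function of $\nu$ with positive definite Hessian. It is a diffeomorphism onto the relative interior of $F$ \cite[\S4.2]{Fu}. The claim follows.

\emph{Step 2: a flow.} Let $y\mapsto y_s$, for $s\ge0$, be the semiflow on $V$ given by $(b,\mu)\mapsto(b,\mu+se)$. Every maximal cone of $\Sigma_b$ contains $e$. So for all $s>0$ the point $\mu+se$ lies in the relative interior of one cone $F$, the smallest containing $\mu$ and $e$. Hence
\[
G(y):=\supp y_s=\{\hat m\mid m\in F\cap Q\}+\textstyle\sum_{b_i>0}\NN e_i
\]
does not depend on $s>0$. It is the smallest face of $P$ containing $\supp y$ and $\hat e$. It also follows that $V_0=\{y(\hat e)=0\}$ corresponds to the union of the faces of $Q_\RR$ not containing $e$. Thus the flow identifies $V$ with $V_0\times[0,\infty)$. For $s>0$, the derivative of $\log y_s(\hat e)=\nu(e)$ is the value on $(e,e)$ of the inverse Hessian. So $y_s(\hat e)$ is strictly increasing.

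\emph{Step 3: the Kato--Nakayama space.} Put
\[
N=\{(y,\lambda,w)\in V\times\Hom(P^\gp,U(1))\times S\mid \lambda(e_i)y(e_i)=g_i(w)\text{ for all }i\}.
\]
It maps properly onto $\shY$ by $x=(\lambda y,w)$. The flow preserves $b$, so it lifts to $N$. We claim that $\M_x^\gp$ is generated by units and the $z^p$ with $p\in G(y)$.

These monomials divide a power of $t$ at $x$, so they lie in $\M_x$. For the converse we may assume $t(x)=0$. The functions $z^{\hat m}$, $m\in Q$, form a basis of the algebra of $\shY$ over $\shO_S$, graded by $Q$. The components of $\{t=0\}$ correspond to the facets of $Q$ not containing $e$. They dominate $S$. They are also retracts of $\shY$, hence locally irreducible. So the divisor of an element of $\M_x$ extends to a torus invariant Weil divisor supported on $\{t=0\}$. Its ideal is generated by weight vectors $f(w)z^{\hat m}$, and hence by monomials. Being principal at $x$, it is generated there by one monomial $z^p$. This monomial has no zeros off $\{t=0\}$ near $x$. So it is nonzero along the flow line for small $s>0$, and $p\in G(y)$.

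Consequently $\Arg z^p=\lambda(p)$ defines a proper continuous surjection $N\to\shY^\KN$. It identifies $(y,\lambda,w)$ with $(y,\lambda',w)$ precisely when $\lambda=\lambda'$ on $G(y)$. This relation is constant along the flow, so $\shY^\KN\cong\shY_0^\KN\times[0,\infty)$. Since $|t|$ strictly increases along the second factor, we may replace that coordinate by $|t|$. This gives an open embedding $\shY^\KN\subset\shY_0^\KN\times[0,\infty)$ over $\CC^\KN$. Finally, $\shY_0^\KN\to U(1)$ is locally trivial, because a one-parameter subgroup of $\Hom(Q^\gp,U(1))$ acts on $\shY$ and rotates $t$.
\end{proof}

\section{Examples}
\label{Sect: examples}

\subsection{Two log singularities of threefolds}
In $\CC^6$ with coordinates $x,y,a,z,w,t$ consider the families
\begin{align}
xy&=a^2+t^2z,& az&=tw,\label{Eqn: cusp}\\
xy&=a^2+t^2,& az&=tw.\label{Eqn: node}
\end{align}
Both smooth the $A_1$-singularities in the general fibre of the toric model $xy=a^2$, $az=tw$. Singularities of the second kind are studied in \cite{CR,CGR}.

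Both families are homogeneous for positive weights. So the local complement at the origin is homotopy equivalent to the whole locus $t\neq0$. In \eqref{Eqn: cusp} we can eliminate $w$ and $z$ there, so $L_0\simeq S^1$. In \eqref{Eqn: node} we can eliminate $w$ and divide $x,y,a$ by $t$, so $L_0\simeq S^2\times S^1$.

For $z\neq0$ the family \eqref{Eqn: cusp} reads $xy=t^2(w^2+z^3)/z^2$. So the cuspidal curve $w^2+z^3=0$ in the plane $x=y=a=t=0$ is a component of $Z$. In a toric local model $Z$ is torus invariant and has normal components. Hence \eqref{Eqn: cusp} is not log toroidal, let alone semi-simple.

\subsection{Two degenerations of Calabi--Yau threefolds}
Let $\PP$ be the toric $\PP^3$-bundle over $\PP^2$ with Cox coordinates $z_0,z_1,z_2$ of degree $(1,0)$, $v$ of degree $(-2,1)$, and $x,y,a$ of degree $(0,1)$. Put $\zeta=z_0z_1z_2$. Let $h(z_0,z_1,z_2)$ be a reduced quartic form, and let $G$ be a general form of the very ample degree $(1,2)$. For a small disc $\DD$ define $\shX\subset\PP\times\DD$ by
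\[
xy=a^2+t^2v^2h,\qquad av\zeta=tG.
\]
The degrees of the two equations add up to $-K_\PP=(1,4)$. The central fibre is the toric boundary of the Gorenstein toric fourfold $\{xy=a^2\}$.

\begin{proposition}
This is a faithful toric degeneration of smooth Calabi--Yau threefolds in both of the following cases.
\begin{enumerate}
\item If $h=\zeta l$ with $l$ a general linear form, then $\delta$ is not log toroidal, but $\delta^\KN$ is a fibre bundle.
\item If $h$ is general, then no $X_0^\KN(\theta)$ is homeomorphic to the general fibre.
\end{enumerate}
\end{proposition}

\begin{proof}
We find the local form at each point of $X_0$. Let $\Pi=\{x=y=a=0\}\cong\PP^2$.

Off $\Pi$ one of $x,y$ is nonzero, and the first equation eliminates the other. By Bertini's theorem $\{G=0\}$ is transverse to all toric strata. So the family is toroidal if $G\neq0$, and otherwise it has the form $x_1\cdots x_j=tw$.

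On $\Pi$ we may set $v=1$. If $\zeta\neq0$, eliminating $a$ gives $xy=t^2(G^2/\zeta^2+h)$. The curve $G^2+\zeta^2h=0$ in $\Pi\setminus\{\zeta=0\}$ is smooth. Where $G\neq0$ this follows from Sard's theorem, by scaling $G$. Where $G=0$ it holds because $G$ avoids the singular points of $\{h=0\}$. So the local form is $xy=t^2$ or $xy=t^2w$.

If $\zeta=0$ and $G\neq0$, then $t=a\zeta/G$ and $xy=a^2(1+\zeta^2h/G^2)$. The last factor is a unit, so the family is toroidal.

There remain the fifteen points $\zeta=G=0$ of $\Pi$. At each of them $x,y,a,\zeta,G$ are coordinates on $\PP$. In case (1), the substitution $z=\zeta l$, $w=Gl$ gives \eqref{Eqn: cusp}. In case (2), $h$ is a unit and rescaling gives \eqref{Eqn: node}.

All these local forms are normal, and they are smooth over $t\neq0$. They are toroidal outside a curve that avoids the zero-dimensional toric strata. Their local complements are homotopy tori, with the sole exception of \eqref{Eqn: node}. Theorems~\ref{Thm: main} and~\ref{Thm: threefolds} now give (1) and (2).
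\end{proof}

Thus the conclusion \eqref{Eqn: conclusion} can hold for special coefficients and fail for general ones, with the same underlying space $X_0$ and diffeomorphic general fibres.

\end{document}
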